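# A Legendre formula for genus zero monotone Hurwitz numbers, with real-rootedness and interlacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden, Guay-Paquet and Novak counted the genus zero transitive monotone factorizations of a permutation. We refine their formula, for every cycle type, by the number of distinct larger entries of the transpositions. The refinement is an explicit expression in Legendre polynomials whose leading coefficient is the original formula. We use it to prove the real-rootedness and interlacing conjectures of Coulter, Do and Moskovsky in genus zero, in a strict form. A central limit theorem, uniform over all cycle types, follows.

## 1. Introduction

Let $\mu=(\mu_1,\dots,\mu_n)$ be a list of positive integers with sum $d$, and put $r=d+n-2$. Fix $\pi\in\mathfrak S_d$ of cycle type $\mu$. A *genus zero monotone factorization* of $\pi$ is a factorization
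$$(a_1\,b_1)\cdots(a_r\,b_r)=\pi,\qquad a_i<b_i,\qquad b_1\le\dots\le b_r,$$
whose factors generate a transitive group. Define
$$M_\mu(t)=\sum t^{\,|\{b_1,\dots,b_r\}|},$$
summed over these factorizations. This polynomial depends only on the cycle type. The quotient $M_\mu(t)/\prod\mu_i$ is the *deformed monotone Hurwitz number* $\vec H^{\,t}_{0,n}(\mu)$ of [CDM].

### Previous results

Write $x^{\overline j}=\Gamma(x+j)/\Gamma(x)$. After division by the size of the conjugacy class, the main theorem of Goulden, Guay-Paquet and Novak [GGN1] is
$$M_\mu(1)=(2d+1)^{\overline{n-3}}\prod_{i=1}^n\mu_i\binom{2\mu_i}{\mu_i}.\tag{1}$$
The same authors gave a genus one formula and proved polynomiality in higher genus, again for $t=1$ [GGN2].

Coulter, Do and Moskovsky [CDM] introduced the $t$-deformation in every genus. They proved a join-cut recursion, topological recursion, and symmetry and unimodality of the coefficients. They conjectured that the polynomials are real-rooted (Conjecture 3.13), and that each interlaces those obtained by increasing one part by $1$ (Conjecture 3.14).

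For $n=1$ in genus zero these are classical facts about Narayana polynomials, and many further cases were checked by computer. Coulter and Do [CD] record both conjectures as open. I know of no earlier proof of either for all $\mu$ in any genus.

Generating functions that determine $M_\mu(t)$ are known. Bychkov, Dunin-Barkowski, Kazarian and Shadrin [BDKS] express the $n$-point functions of general weighted Hurwitz numbers as sums over graphs. Up to normalization, the $M_\mu$ are also leading-order inverse Wishart cumulants [CDO], and [GGR] gives generating functions for these cumulants. In both approaches an individual $M_\mu$ must still be extracted from a series in $n$ variables.

### New results

Put
$$f_\mu(s)=\Big(\frac{s+1}2\Big)^{d}M_\mu\Big(\frac{s-1}{s+1}\Big),\qquad\text{so that}\qquad M_\mu(t)=(1-t)^df_\mu\Big(\frac{1+t}{1-t}\Big).$$
Then $f_\mu$ has degree $d$ and leading coefficient $2^{-d}M_\mu(1)$. Let $P_k=P_k(s)$ be the Legendre polynomials. For $k,l\ge1$ set
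$$A_{kl}=P_kP_{l-1}+\frac{s^2-1}{kl}P_k'P_{l-1}',\qquad B_{kl}=P_{k-1}P_{l-1}+\frac{s^2-1}{kl}P_{k-1}'P_{l-1}'.$$

**Theorem 1.** *Let $n\ge2$. Put*
$$(A_2,B_2,c_2)=(A_{\mu_1\mu_2},B_{\mu_1\mu_2},\mu_1+\mu_2),\qquad (A_i,B_i,c_i)=(P_{\mu_i},P_{\mu_i-1},\mu_i+1)\quad(3\le i\le n),$$
*and*
$$\Theta(s,z,w)=\sum_{i=2}^nc_i\,(wA_i-B_i)\prod_{\substack{2\le j\le n\\ j\ne i}}(zA_j-B_j).\tag{2}$$
*Then*
$$f_\mu(s)=\frac{\mu_1\cdots\mu_n}{2dr}\sum_{j=0}^{n-2}\binom rj\,\partial_z^{\,j}\,\partial_s^{\,n-2-j}\,\Theta\,\Big|_{z=w=s}.\tag{3}$$

The coefficient of $s^d$ in (3) is formula (1); see Section 7. For example, when $\mu=(1,1,2)$ the theorem gives $f_\mu=\frac12(s^2-1)(6s^2-1)$, so $M_\mu=10t+28t^2+10t^3$. Formula (1) gives the total $48$.

**Theorem 2.** *Let $\mu$ be any cycle type with $d\ge2$.*

*(a) The polynomial $M_\mu(t)/t$ has degree $d-2$, and its zeros are negative and simple.*

*(b) Let $\mu^+$ be obtained from $\mu$ by increasing a part by $1$ or by appending a part $1$. Then the zeros of $M_\mu/t$ strictly interlace those of $M_{\mu^+}/t$.*

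The case $d=1$ of the conjectures is trivial, so Theorem 2 proves both conjectures of [CDM] in genus zero. Simplicity, strictness and the case of an appended part go beyond the conjectured statements. Positive genus is not treated here.

**Corollary 3.** *Let $n\ge2$, and let $\xi_\mu=|\{b_1,\dots,b_r\}|$ for a uniformly random genus zero monotone factorization of $\pi$. Then $\xi_\mu$ is distributed as a sum of independent Bernoulli variables. It has mean $d/2$ and variance*
$$\frac d4\left(1-\frac{2(2d-1)(\Lambda-1)}{(2d+n-3)(2d+n-4)}\right),\qquad \Lambda=\sum_{i=1}^n\frac{\mu_i^2}{2\mu_i-1}.$$
*After standardization, its Kolmogorov distance from the normal law is $O(d^{-1/2})$, uniformly in $\mu$.*

Section 3 uses the standard one-cut solution of a planar loop equation and the universality of its two-point function [BIPZ, AJM]. No novelty is claimed for that method or for the resulting formulas with $n\le2$. The main new step is Proposition 6. It rewrites the Jacobian in a two-variable Lagrange inversion in the form (2), to which the theory of stable polynomials applies.

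## 2. Legendre identities

We use the generating function $\sum_kP_kx^k=(1-2sx+x^2)^{-1/2}$ and the classical identities
$$
\begin{gathered}
(k+1)P_{k+1}+kP_{k-1}=(2k+1)sP_k,\qquad \big((s^2-1)P_k'\big)'=k(k+1)P_k,\\
(s^2-1)P_k'=k(sP_k-P_{k-1}),\qquad (s^2-1)P_{k-1}'=k(P_k-sP_{k-1}),\\
sP_k'-P_{k-1}'=kP_k,\qquad P_k'-sP_{k-1}'=kP_{k-1}.
\end{gathered}\tag{4}
$$

Adjoin to $\mathbb C[s]$ a root $\zeta$ of $\zeta^2-2s\zeta+1$. The resulting ring is $\mathbb C[\zeta^{\pm1}]$. Put $\epsilon=\zeta-s=(\zeta-\zeta^{-1})/2$, so that $\epsilon^2=s^2-1$. A bar denotes the $\mathbb C[s]$-linear involution $\zeta\mapsto\zeta^{-1}$, and $\langle\Phi\rangle=(\Phi+\bar\Phi)/2$.

Every element is uniquely of the form $\Phi=A(s)\zeta-B(s)$, and we write
$$\Phi[z]=zA(s)-B(s).$$
In particular $\langle\Phi\rangle=\Phi[s]$. Multiplication by $\Phi$ is a $\mathbb C[s]$-linear map of determinant $\Phi\bar\Phi$.

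For $k\ge1$ let $\chi_k=P_{k-1}+\epsilon P'_{k-1}/k$. By (4),
$$k\chi_k=P_k'-\zeta^{-1}P_{k-1}',\qquad \zeta\chi_k=P_k+\frac{\epsilon P_k'}{k},\qquad \phi_k:=\epsilon\zeta\chi_k=P_k\zeta-P_{k-1}.\tag{5}$$
Hence $A_{kl}=\langle\zeta\chi_k\chi_l\rangle$ and $B_{kl}=\langle\chi_k\chi_l\rangle$. Every $\Psi$ satisfies $\epsilon\zeta\Psi=\langle\zeta\Psi\rangle\zeta-\langle\Psi\rangle$, so
$$\Phi_{kl}:=\epsilon\zeta\chi_k\chi_l=A_{kl}\zeta-B_{kl}.$$

**Lemma 4.** *The polynomial $T_{kl}=P_kP_l-P_{k-1}P_{l-1}$ satisfies $T_{kl}=\langle\Phi_{kl}\rangle$ and $T_{kl}'=(k+l)A_{kl}$.*

*Proof.* By (5) and (4),
$$\langle\Phi_{kl}\rangle=\epsilon^2\Big(\frac{P_kP'_{l-1}}l+\frac{P_k'P_{l-1}}k\Big)=P_k(P_l-sP_{l-1})+(sP_k-P_{k-1})P_{l-1}=T_{kl}.$$
Also by (4),
$$\epsilon^2T'_{kl}=(k+l)\big[s(P_kP_l+P_{k-1}P_{l-1})-P_{k-1}P_l-P_kP_{l-1}\big].$$
The bracket equals $\langle\zeta^{-1}\phi_k\phi_l\rangle=\epsilon^2A_{kl}$. ∎

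## 3. Solving the join-cut equation

Our combinatorial input is the genus zero case of [CDM, Theorem 3.7], which deforms the recursion of [GGN1]. In our normalization it says that $M_{(1)}=1$ and that, for every other list $(k,\nu)$,
$$M_{k,\nu}=\sum_j\nu_jM_{k+\nu_j,\,\nu\setminus\nu_j}+(t-1)M_{k-1,\nu}+\sum_{\substack{a+b=k\\a,b\ge1}}\ \sum_{I\sqcup J}M_{a,\nu_I}M_{b,\nu_J}.\tag{6}$$
Here $M_{0,\nu}=0$, and $(I,J)$ runs over ordered decompositions of the index set of $\nu$.

Put $F_\mu(\alpha,\sigma)=\alpha^{-r}f_\mu(\sigma/\alpha)$. With formal variables $g_1,g_2,\dots$, define
$$\mathcal F=\sum_{n\ge1}\frac1{n!}\sum_{\mu_1,\dots,\mu_n}F_\mu\prod_i\frac{g_{\mu_i}}{\mu_i},\qquad W=\sum_{k\ge1}kx^k\frac{\partial\mathcal F}{\partial g_k},\qquad G=\sum_{k\ge1}g_kx^{-k}.$$
We work with power series in the $g_k$ whose coefficients are Laurent series in $x$ over $\mathbb C[\alpha^{\pm1},\sigma]$. The brackets $[\,\cdot\,]_{>0}$ and $[\,\cdot\,]_{\le0}$ select powers of $x$. Since $t-1=-2/(s+1)$, recursion (6) becomes
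$$\alpha W=\tfrac12(\alpha+\sigma)x+[GW]_{>0}-xW+W^2.\tag{7}$$
By induction on $r$, equation (7) has only one solution containing only positive powers of $x$.

Define series $\delta=\alpha+O(g)$ and $S=\sigma+O(g)$ by
$$\alpha=\delta+\sum_kg_k\delta^{-k}P_k(S/\delta),\qquad \sigma=S+\sum_kg_k\delta^{-k}P_{k-1}(S/\delta).\tag{8}$$

**Lemma 5.** *We have $kl\,\partial_{g_k}\partial_{g_l}\mathcal F=F_{k,l}(\delta,S)$. Moreover*
$$f_{k,l}=\frac{kl}{2(k+l)}T_{kl},\qquad f_{(d)}=\frac{(s^2-1)P'_{d-1}}{2d(d-1)}\quad(d\ge2).$$

*Proof.* Put $\Delta=\delta^2-2Sx+x^2$, with $\Delta^{-1/2}=\sum_j\delta^{-j-1}P_j(S/\delta)x^j$. Let
$$L=[(\alpha-G)\Delta^{-1/2}]_{\le0},\qquad Y=L\Delta^{1/2}.$$
Equations (8) say that $L=1+(S-\sigma)x^{-1}+(\text{lower powers of }x)$. Therefore
$$[Y]_{\le0}=\alpha-G,\qquad [Y^2]_{>0}=[L^2\Delta]_{>0}=x^2-2\sigma x.$$
The first identity shows that $\widetilde W=(\alpha+x-G-Y)/2$ contains only positive powers of $x$. Substituting $Y=\alpha+x-G-2\widetilde W$ in the second gives (7) for $\widetilde W$. Thus $W=\widetilde W$.

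Let $\partial=\partial_{g_l}$. The series $\Delta^{1/2}\partial Y=\Delta\,\partial L+\frac12L\,\partial\Delta$ has positive part $x\,\partial S-x\,\partial S=0$. Since $[\partial Y]_{\le0}=-x^{-l}$, it equals $-[x^{-l}\Delta^{1/2}]_{\le0}$. Hence
$$2\,\partial W=-x^{-l}+\Delta^{-1/2}[x^{-l}\Delta^{1/2}]_{\le0}.\tag{9}$$
The right side depends on $\alpha,\sigma,g$ only through $\delta$ and $S$. Setting $g=0$ identifies this dependence and proves the first claim.

Now take $g=0$, $\alpha=1$ and $\sigma=s$. Then $\Delta^{1/2}=\sum\eta_jx^j$ with $\eta_j=P_j-2sP_{j-1}+P_{j-2}$, where $P_{-1}=P_{-2}=0$. By (9),
$$f_{k,l}=\frac l2\sum_{j=0}^l\eta_jP_{k+l-j}.$$
The three-term recurrence gives
$$(a+j)\eta_jP_a=a(P_aP_j-P_{a-1}P_{j-1})-(a+1)(P_{a+1}P_{j-1}-P_aP_{j-2}).$$
With $a=k+l-j$, the sum telescopes to the stated value of $f_{k,l}$.

Finally, $f_{(d)}=-\eta_d/2$ for $d\ge2$. Since $\partial_s\Delta^{1/2}=-x\Delta^{-1/2}$, we get $f_{(d)}'=P_{d-1}/2$. Also $f_{(d)}(1)=0$, so Legendre's equation in (4) gives the last formula. ∎

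For the rest of this section, the objects of Section 2 are evaluated at $s=S/\delta$. Equations (8) combine into
$$\zeta\alpha-\sigma=\delta\epsilon+\sum_kg_k\delta^{-k}\phi_k.\tag{10}$$
Put
$$m=1-\sum_kkg_k\delta^{-k-1}\zeta\chi_k .$$
For $u=\delta^{-k}P_k(S/\delta)$ and $v=\delta^{-k}P_{k-1}(S/\delta)$, identities (5) give
$$\zeta\,\partial_Su-\partial_Sv=k\delta^{-k-1}\zeta\chi_k,\qquad \zeta\,\partial_\delta u-\partial_\delta v=-k\delta^{-k-1}\zeta^2\chi_k .$$
Differentiating the two equations (8) and then combining them therefore gives
$$\zeta\,\mathrm d\alpha-\mathrm d\sigma=m\,(\zeta\,\mathrm d\delta-\mathrm dS)+\sum_k\delta^{-k}\phi_k\,\mathrm dg_k.\tag{11}$$
In particular, the Jacobian determinant of $(\delta,S)\mapsto(\alpha,\sigma)$ is $m\bar m$.

Lemmas 4 and 5, together with $T_{kl}+sA_{kl}=\langle\zeta^2\chi_k\chi_l\rangle$, give
$$\mathrm d\big(F_{k,l}(\delta,S)\big)=-\frac{kl}2\,\delta^{-k-l-1}\big\langle\zeta\chi_k\chi_l\,(\zeta\,\mathrm d\delta-\mathrm dS)\big\rangle.\tag{12}$$

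From now on fix $\mu=(k,l,\mu_3,\dots,\mu_n)$ and put $N=n-2$. Let $\mathcal E$ be the operation of applying $\partial_{g_{\mu_3}}\cdots\partial_{g_{\mu_n}}$ and then setting $g=0$, $\alpha=1$, $\sigma=s$. For a positive integer $\kappa$ and $\Phi\in\mathbb C[\zeta^{\pm1}]$, define
$$\mathcal R_\kappa(\Phi)=\mathcal E\big(\delta^{-\kappa}\langle\Phi/m\rangle\big)\in\mathbb C[s].$$

We evaluate (12) on two kinds of derivation.

First take $\alpha\partial_\alpha+\sigma\partial_\sigma+\sum_jg_j\partial_{g_j}$. By (10) and (11), the form $\zeta\,\mathrm d\delta-\mathrm dS$ takes the value $\delta\epsilon/m$ on it. This derivation multiplies $F_\mu\, g_{\mu_3}\cdots g_{\mu_n}$ by $-r+N=-d$. Hence
$$2d\,f_\mu=\mu_1\cdots\mu_n\,\mathcal R_{k+l}(\Phi_{kl}).\tag{13}$$

Next take $-\partial_\alpha\pm\partial_\sigma$, on which the same form takes the value $-(\zeta\pm1)/m$. This gives
$$2\big(rf_\mu+(s\pm1)f_\mu'\big)=\mu_1\cdots\mu_n\,\mathcal R_{k+l+1}(\Phi^\pm_{kl}),\qquad \Phi^\pm_{kl}:=(\zeta\pm1)\zeta\chi_k\chi_l.\tag{14}$$

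## 4. Proof of Theorem 1

For a positive integer $K$, define a linear operator on polynomials in $s,z$ of degree at most $N$ in $z$ by
$$\mathcal D_{K,N}\big(z^jp(s)\big)=(-\partial_\alpha)^j\,\partial_\sigma^{N-j}\big(\alpha^{-K}p(\sigma/\alpha)\big)\Big|_{\alpha=1,\ \sigma=s}.$$
Any further variable, such as $w$, is treated as a constant.

This operator sends $(z+a)^Np(s)$ to
$$\prod_{i=0}^{N-1}\big(K+i+(s+a)\partial_s\big)\,p=(s+a)^{1-K}\partial_s^N\big((s+a)^{K+N-1}p\big).$$
Such polynomials span its domain, so Leibniz's rule gives
$$\mathcal D_{K,N}Q=\sum_{j=0}^N\binom{K+N-1}{j}\partial_z^j\partial_s^{N-j}Q\,\Big|_{z=s}.\tag{15}$$
If $\deg_zQ\le N-1$, Euler's identity for homogeneous functions gives
$$\mathcal D_{K,N}\big((z-w)Q\big)\big|_{w=s}=(K+N-1)\,\mathcal D_{K,N-1}Q.\tag{16}$$

**Proposition 6.** *Let $\Phi=A\zeta-B$ be arbitrary. Define $\Theta$ by (2), with $(A_2,B_2,c_2)$ replaced by $(A,B,\kappa)$. Put $c=\sum_{i=2}^nc_i$ and $K=c-N+1$. Then*
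$$c\,\mathcal R_\kappa(\Phi)=\mathcal D_{K,N}\Theta\,\big|_{w=s}.$$

*Proof.* We use the Lagrange–Good formula [Go, Ge] in the following form. If $y=x+\varphi(y)$ in two variables, and $\varphi$ vanishes at $g=0$, then
$$\frac{H(y)}{\det(I-\varphi'(y))}=\sum_{i,j\ge0}\frac{\partial_{x_1}^i\partial_{x_2}^j}{i!\,j!}\big(H\varphi_1^i\varphi_2^j\big)(x).$$
Applied to (8), it gives, for any polynomial $p$ and positive integer $e$,
$$\mathcal E\,\frac{\delta^{-e}p(S/\delta)}{m\bar m}=\mathcal D_{e+\mu_3+\dots+\mu_n,\,N}\Big(p\prod_{j\ge3}\phi_{\mu_j}[z]\Big).\tag{17}$$

By (10) and the definition of $m$,
$$\epsilon\,\delta m=\zeta\alpha-\sigma-\sum_j(j+1)g_j\delta^{-j}\phi_j .$$
Whenever $\epsilon V=U_1\zeta-U_2$, we have $\langle\Phi\bar V\rangle=AU_2-BU_1$. Indeed, for $V=V_0+\epsilon V_1$ both sides equal $(sA-B)V_0-\epsilon^2AV_1$. Taking $V=\delta m$, with all polynomials evaluated at $S/\delta$, we obtain
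$$\delta\langle\Phi\bar m\rangle=\sigma A-\alpha B+\sum_j(j+1)g_j\delta^{-j}(BP_j-AP_{j-1}).$$

Multiply by $\delta^{-\kappa-1}/(m\bar m)$ and apply $\mathcal E$. Use (17), with one part omitted for the terms containing an explicit $g_j$. Since $K=\kappa+1+\mu_3+\dots+\mu_n$, the result is
$$\mathcal R_\kappa(\Phi)=\mathcal D_{K,N}\Big(\Phi[w]\prod_{j\ge3}\phi_{\mu_j}[z]\Big)\Big|_{w=s}+\sum_{i\ge3}c_i\,\mathcal D_{K,N-1}\Big((BA_i-AB_i)\prod_{\substack{j\ge3\\ j\ne i}}\phi_{\mu_j}[z]\Big).$$
Now multiply by $c=K+N-1$, apply (16) to the sum, and use
$$(z-w)(BA_i-AB_i)=\Phi[z]\,\phi_{\mu_i}[w]-\Phi[w]\,\phi_{\mu_i}[z].$$
The coefficient of $\Phi[w]\prod_{j\ge3}\phi_{\mu_j}[z]$ becomes $c-\sum_{i\ge3}c_i=c_2$. The remaining terms are the summands of (2) with $i\ge3$. ∎

For $\kappa=k+l$ we have $c=r$ and $K=d+1$. Theorem 1 now follows from (13), Proposition 6 and (15). ∎

## 5. Real and simple zeros

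Let $\mathbb H$ be the open upper half-plane. A complex polynomial is *stable* if it does not vanish when all its variables lie in $\mathbb H$. We use the following standard facts; see [W] for the theory of stable polynomials.

- **(S1)** If $Q$ is stable, then $\operatorname{Im}(\partial_iQ/Q)\le0$ when all variables lie in $\mathbb H$. A positive combination of first partial derivatives of $Q$ is stable or zero. Identifying two variables preserves stability.
- **(S2)** Suppose $\deg_zQ\le N$. The *polarization* of $Q$ is the polynomial that is symmetric and multi-affine in $z_1,\dots,z_N$ and equals $Q$ when all $z_i=z$. If $Q$ is stable, so is its polarization (Grace–Walsh–Szegő).
- **(S3)** If a rational function has imaginary part $\le0$ on $\mathbb H$, then its real poles are simple and have positive residues.

**Lemma 7.** *If each $zA_i(s)-B_i(s)$ is stable in $(s,z)$ and each $c_i>0$, then the polynomial (2) is stable in $(s,z,w)$.*

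*Proof.* Fix $s,z,w\in\mathbb H$. Each $\rho_i=B_i(s)/A_i(s)$ lies in $\Omega=(\mathbb C\cup\{\infty\})\setminus\mathbb H$, and
$$\frac{\Theta}{\prod_j(zA_j-B_j)}=\sum_ic_i\,\frac{w-\rho_i}{z-\rho_i}.$$
If $w=z$, the sum is positive. Otherwise the Möbius map $\rho\mapsto(w-\rho)/(z-\rho)$ has its zero and its pole outside $\Omega$. It therefore maps $\Omega$ onto a closed disc in $\mathbb C$ that omits $0$. A positive combination of points of this disc is nonzero. ∎

Let $Q$ be stable with $\deg_zQ\le N$, and let $Q_0$ be its polarization. Define
$$Q_{i+1}=\big((K+i)\partial_{z_{N-i}}+\partial_s\big)Q_i\,\Big|_{z_{N-i}=s}\qquad(0\le i<N).\tag{18}$$
This step sends $z_{N-i}\,p(s)$ to $(K+i)p+sp'$, and sends $p(s)$ to $p'$. These are the actions of $-\partial_\alpha$ and $\partial_\sigma$ on $\alpha^{-K-i}p(\sigma/\alpha)$. Hence $Q_N=\mathcal D_{K,N}Q$. By (S1) and (S2),
$$\mathcal D_{K,N}Q\ \text{ is stable or zero.}\tag{19}$$
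This holds equally when $Q$ has a further variable $w$.

The next lemma controls multiplicities.

**Lemma 8.** *Let $Q(s,z)$ be stable, and put $h_i(s)=Q_i(s,s,\dots,s)$. Suppose that $i<N$, that $h_i\ne0$, and that $h_i$ has a nonreal zero. Then for every real $s_0$,*
$$\operatorname{ord}_{s_0}h_{i+1}=\max(\operatorname{ord}_{s_0}h_i-1,\,0).$$

*Proof.* Let $u$ and $v$ be the restrictions of $\partial_sQ_i/Q_i$ and $\partial_{z_{N-i}}Q_i/Q_i$ to the diagonal. Both have imaginary part $\le0$ on $\mathbb H$. Since $Q_i$ is symmetric in its $z$-variables,
$$h_i'/h_i=u+(N-i)v,\qquad h_{i+1}/h_i=u+(K+i)v.$$

If $h_i(s_0)=0$, then $u$ or $v$ has a pole at $s_0$. By (S3) the residues cannot cancel, so $h_{i+1}/h_i$ has a simple pole there.

Suppose $h_i(s_0)\neq0$. All zeros of $h_i$ lie in the closed lower half-plane and one is nonreal, so $\operatorname{Im}(h_i'/h_i)(s_0)<0$. Thus $u(s_0)$ and $v(s_0)$ have nonpositive imaginary parts, not both zero. Hence $h_{i+1}(s_0)\ne0$. ∎

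Consider pairs $(A,B)$ of real polynomials with positive leading coefficients and $\deg A=\deg B+1$. Call such a pair *good* if
$$zA(s)-B(s)\ne0\qquad\text{for } z\in\mathbb H,\ \operatorname{Im}s\ge0.$$
By the Hermite–Biehler theorem, this holds exactly when the zeros of $A$ are real and simple and $B/A$ has a positive residue at each of them.

If $(A,B)$ is good, then $E=sA-B$ is coprime to $A$, and $E/A=s-B/A$ maps $\mathbb H$ into $\mathbb H$. By (S3),
$$E\text{ has only real simple zeros, and }A/E\text{ has a positive residue at each.}\tag{20}$$
The pairs $(P_k,P_{k-1})$ are good, by the interlacing of orthogonal polynomials.

**Lemma 9.** *The pair $(A_{kl},B_{kl})$ is good. Also $\chi_l\bar\chi_l>0$ for all real $s$.*

*Proof.* By (5) and the Legendre generating function,
$$\sum_{k\ge1}k\chi_kx^{k-1}=(1-x\zeta)^{-3/2}(1-x/\zeta)^{-1/2}.$$
Thus
$$k\zeta^{k-1}\chi_k=\sum_{j=0}^{k-1}\frac{(3/2)^{\overline j}}{j!}\,\frac{(1/2)^{\overline{k-1-j}}}{(k-1-j)!}\,\zeta^{2j}.$$
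The coefficients are positive and strictly increasing in $j$. By the Eneström–Kakeya theorem, all zeros lie in $|\zeta|<1$.

For real $s$, either $|\zeta|=1$ or $\zeta$ is real. In the first case $\chi_l\bar\chi_l=|\chi_l|^2>0$. In the second, $\chi_l(\zeta)$ and $\chi_l(1/\zeta)$ are nonzero and have the same sign. This proves the second claim.

Let $\Psi=\chi_k\chi_l$. By the argument principle, a continuous argument $\psi(\theta)$ of $\Psi(e^{i\theta})$ goes from $0$ to $(k+l-2)\pi$ as $\theta$ goes from $0$ to $\pi$. We have
$$A_{kl}(\cos\theta)=|\Psi|\cos(\psi+\theta),\qquad B_{kl}(\cos\theta)=|\Psi|\cos\psi .$$
For $1\le j\le k+l-1$, let $\theta_j$ be the first angle at which $\psi+\theta=(j-\frac12)\pi$. These angles increase with $j$ and lie in $(0,\pi)$.

By their definitions, $A_{kl}$ and $B_{kl}$ have degrees $k+l-1$ and $k+l-2$ and positive leading coefficients. So the points $\cos\theta_j$ are all the zeros of $A_{kl}$, and $A_{kl}'(\cos\theta_j)$ has sign $(-1)^{j-1}$. Finally
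$$B_{kl}(\cos\theta_j)=(-1)^{j-1}|\Psi|\sin\theta_j,$$
so all residues of $B_{kl}/A_{kl}$ are positive. ∎

**Proof of Theorem 2(a).** We first show that $f_\mu$ has $d$ distinct real zeros. For $n=1$ this follows from Lemma 5.

Let $n\ge2$, take $\Theta$ as in Theorem 1, and fix $w\in\mathbb H$. By Lemmas 7 and 9, $Q=\Theta(\cdot,\cdot,w)$ is stable. Run (18) with $K=d+1$.

Write $\Theta=wX-Y$ with $X,Y\in\mathbb R[s,z]$. The terms of highest degree in $s$ are positive multiples of $z^Ns^{d-1}$ in $X$ and of $z^Ns^{d-2}$ in $Y$. Step (18) sends $z_{N-i}s^j$ to $(K+i+j)s^j$, and never raises the degree in $s$. Hence
$$h_i=wX_i-Y_i,$$
where $X_i,Y_i$ are real polynomials, independent of $w$, with positive leading coefficients and $\deg X_i=\deg Y_i+1$. The sum of the zeros of $h_i$ is therefore nonreal, so Lemma 8 applies at every step.

With $E_j=sA_j-B_j$, we have
$$h_0=\Big(r+(w-s)\sum_{j=2}^nc_j\frac{A_j}{E_j}\Big)\prod_{j=2}^nE_j.$$
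Let $s_0$ be real. If no $E_j$ vanishes at $s_0$, then $h_0(s_0)\ne0$, because $w$ is nonreal and $r>0$. If exactly $e\ge1$ of them vanish, then the bracket has a simple pole by (20), and $\operatorname{ord}_{s_0}h_0=e-1\le N$.

By Lemma 8, $h_N$ has no real zeros. It is also stable, and $w\in\mathbb H$ was arbitrary. So $(X_N,Y_N)$ is good. By Theorem 1, $f_\mu$ is a positive multiple of $sX_N-Y_N$. By (20), its zeros are real and simple.

For $d\ge2$, the polynomial $M_\mu$ has nonnegative coefficients and involves only $t,\dots,t^{d-1}$. Hence $f_\mu(\pm1)=0$, and $f_\mu$ has no real zero with $|s|>1$. Its other $d-2$ zeros thus lie in $(-1,1)$. The increasing map $s\mapsto(s-1)/(s+1)$ sends them to $d-2$ distinct negative zeros of $M_\mu/t$, which has degree at most $d-2$. ∎

## 6. Interlacing

By (13) and (14), the polynomials $f_{k+1,l,\mu_3,\dots,\mu_n}$ and $rf_\mu+(s\pm1)f_\mu'$ are values of the same linear map $\mathcal R_{k+l+1}$. We compare the corresponding inputs.

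**Lemma 10.** *For each $\tau\in\mathbb H$ and either sign, $(\Phi_{k+1,l}+\tau\Phi^\pm_{kl})[z]$ is stable in $(s,z)$.*

*Proof.* Write $\Phi_{k+1,l}=A\zeta-B$ and $\Phi_{kl}^\pm=A^\pm\zeta-B^\pm$. We first show that
$$J:=BA^\pm-AB^\pm\ge0\quad\text{on }\mathbb R.\tag{21}$$
Both elements arise from their versions with $l=1$ by multiplication by $\chi_l$. This multiplies $J$ by $\chi_l\bar\chi_l>0$, so it suffices to prove (21) for $l=1$.

In that case put $P=P_k$. By (4) and (5),
$$A=sP+\frac{(s^2-1)P'}{k+1},\quad B=P,\quad A^\pm=P+\frac{(s\pm1)P'}k,\quad B^\pm=\mp P+\frac{(1\pm s)P'}k .$$
Let $x_1,\dots,x_k\in(-1,1)$ be the zeros of $P$. Expanding, and then using Legendre's equation, gives
$$
\begin{aligned}
k(k+1)J&=(1\pm s)\big[k(k+1)P^2+(1-s^2)P'^2\big]\pm(1-s^2)PP'\\
&=(1\pm s)^2\big[(1\mp s)(P'^2-PP'')\pm PP'\big]\\
&=(1\pm s)^2\sum_{j=1}^k(1\mp x_j)\Big(\frac{P}{s-x_j}\Big)^2 .
\end{aligned}
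$$
This proves (21).

Return to general $l$. Fix $z,\tau\in\mathbb H$, and for $0\le\lambda\le1$ consider
$$U_\lambda(s)=z(A+\lambda\tau A^\pm)-(B+\lambda\tau B^\pm).$$

*The degree is constant.* For any $\Phi=A_*\zeta-B_*$ we have $2\epsilon A_*=\Phi-\bar\Phi$ and $2\epsilon B_*=\zeta^{-1}\Phi-\zeta\bar\Phi$. The exponents of $\zeta$ in $\Phi^\pm_{kl}$ lie between $3-k-l$ and $k+l$. Hence $A^\pm$ and $B^\pm$ have degree less than $k+l=\deg A$, and every $U_\lambda$ has degree $k+l$.

*There are no real zeros.* For $\lambda=0$ this follows from Lemma 9. Suppose $\lambda>0$ and $U_\lambda(s)=0$ with $s$ real. If $A+\lambda\tau A^\pm$ vanishes at $s$, so does $B+\lambda\tau B^\pm$. Then $A(s)=B(s)=0$, contrary to Lemma 9. Otherwise
$$\operatorname{Im}z=\operatorname{Im}\frac{B+\lambda\tau B^\pm}{A+\lambda\tau A^\pm}=-\frac{\lambda J\operatorname{Im}\tau}{|A+\lambda\tau A^\pm|^2}\le0,$$
again a contradiction.

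By Lemma 9, all zeros of $U_0$ lie in the open lower half-plane. By continuity in $\lambda$, the same holds for $U_1$. ∎

**Proof of Theorem 2(b).** First let $\mu^+$ be obtained by increasing a part, which we may take to be the first. For $n=1$ the claim follows from Lemma 5, because the $P_j'$ are orthogonal polynomials on $(-1,1)$.

Let $n\ge2$, and put
$$p=f_\mu,\qquad q=f_{\mu^+},\qquad p_\pm=rp+(s\pm1)p'.$$
By (13) and (14), there are constants $C,C'>0$ with
$$\mathcal R_{k+l+1}(\Phi_{k+1,l}+\tau\Phi_{kl}^\pm)=Cq+C'\tau p_\pm .$$
This polynomial is nonzero, since $\deg q>\deg p_\pm$. By Lemma 10, Lemma 7, (19) and Proposition 6, it is stable in $s$ for every $\tau\in\mathbb H$. Therefore $\operatorname{Im}(p_\pm/q)\le0$ on $\mathbb H$.

Let $s_0$ be one of the $d-1$ simple zeros of $q$ in $(-1,1)$. By (S3), both numbers $p_\pm(s_0)/q'(s_0)$ are nonnegative. They are not both zero, since that would force $p(s_0)=p'(s_0)=0$, contrary to part (a). The identity
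$$2rp=(1-s)p_++(1+s)p_-$$
now gives $p(s_0)/q'(s_0)>0$.

So $p$ alternates in sign at these $d-1$ points, and its $d-2$ zeros in $(-1,1)$ strictly separate them. Passing from $s$ to $t$ proves the claim.

For an appended part, recursion (6) with $k=1$ gives
$$M_{1,\mu}=\sum_i\mu_i\,M_{(\mu_1,\dots,\mu_i+1,\dots,\mu_n)}.$$
After division by $t$, each summand has positive leading coefficient and is strictly interlaced by $M_\mu/t$. All summands therefore have the same alternating signs at the zeros of $M_\mu/t$. So does their sum, which is thus also strictly interlaced. ∎

## 7. The leading coefficients: formula (1) and Corollary 3

Let $n\ge2$. The leading coefficient of $P_k$ is $\ell_k=2^{-k}\binom{2k}k$, and that of $A_{kl}$ is $\ell_k\ell_l$. Divide each pair in Theorem 1 by the leading coefficient of $A_i$, so that
$$A_i=s^{c_i-1}-\beta_is^{c_i-3}+\cdots,\qquad B_i=\gamma_is^{c_i-2}+\cdots.$$
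The terms of the two highest total degrees in the rescaled $\Theta$ are
$$r\,wz^N\Big(s^{d-1}-s^{d-3}\sum\beta_i\Big)-z^Ns^{d-2}\sum c_i\gamma_i-wz^{N-1}s^{d-2}\sum(r-c_i)\gamma_i.$$
The operator $\mathcal D_{d+1,N}$ lowers total degree by $N$, and
$$z^Ns^j\mapsto(d+1+j)^{\overline N}s^j,\qquad z^{N-1}s^j\mapsto j\,(d+1+j)^{\overline{N-1}}s^{j-1}.$$
Using $r=d+N$, Theorem 1 gives
$$\frac{2d\,f_\mu}{\prod_i\mu_i\ell_{\mu_i}}=(2d)^{\overline N}s^d-(2d-1)^{\overline{N-1}}\sum_{i=2}^n\big[(2d-2)\beta_i+(c_i+d-2)\gamma_i\big]s^{d-2}+\cdots.\tag{22}$$
The coefficient of $s^d$ is exactly (1).

By (4) and Lemma 4, every pair satisfies $(sA_i-B_i)'=c_iA_i$. Hence $2\beta_i=(c_i-2)\gamma_i$, and the $i$th bracket in (22) equals $d(c_i-1)\gamma_i$. From the leading coefficients,
$$(c_i-1)\gamma_i=\frac{\mu_i^2}{2\mu_i-1}\qquad(i\ge3),$$
$$(c_2-1)\gamma_2=(k+l-1)\frac{kl+(k-1)(l-1)}{(2k-1)(2l-1)}=\frac{k^2}{2k-1}+\frac{l^2}{2l-1}-1.$$
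The sum in (22) is therefore $d(\Lambda-1)$. So the zeros $s_1,\dots,s_d\in[-1,1]$ of $f_\mu$ satisfy
$$\sum_js_j=0,\qquad\sum_js_j^2=\frac{2d(2d-1)(\Lambda-1)}{(2d+n-3)(2d+n-4)}.$$

The probability generating function of $\xi_\mu$ is
$$\frac{M_\mu(t)}{M_\mu(1)}=\prod_{j=1}^d\Big(\frac{1-s_j}2+\frac{1+s_j}2\,t\Big).$$
This gives the Bernoulli decomposition, the mean $d/2$, and the variance $\frac14\sum(1-s_j^2)$ stated in Corollary 3.

Finally, $\Lambda\le(d+n)/2$, so
$$2(2d-1)(\Lambda-1)\le\tfrac12(2d-1)(2d+2n-4)\le\tfrac12\big(2d+n-\tfrac52\big)^2.$$
The variance is thus at least $d/8-O(1)$, uniformly in $\mu$. The Berry–Esseen theorem for independent bounded variables completes the proof. ∎

## References

[AJM] J. Ambjørn, J. Jurkiewicz, Yu. Makeenko, *Multiloop correlators for two-dimensional quantum gravity*, Phys. Lett. B 251 (1990).

[BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Explicit closed algebraic formulas for Orlov–Scherbin n-point functions*, J. Éc. polytech. Math. 9 (2022); arXiv:2008.13123.

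[BIPZ] E. Brézin, C. Itzykson, G. Parisi, J.-B. Zuber, *Planar diagrams*, Comm. Math. Phys. 59 (1978).

[CD] X. Coulter, N. Do, *From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys–Murphy elements*, arXiv:2506.04002.

[CDM] X. Coulter, N. Do, E. Moskovsky, *Integration on complex Grassmannians, deformed monotone Hurwitz numbers, and interlacing phenomena*, arXiv:2308.04015.

[CDO] F. D. Cunden, A. Dahlqvist, N. O'Connell, *Integer moments of complex Wishart matrices and Hurwitz numbers*, arXiv:1809.10033.

[Ge] I. M. Gessel, *A combinatorial proof of the multivariable Lagrange inversion formula*, J. Combin. Theory Ser. A 45 (1987).

[GGN1] I. P. Goulden, M. Guay-Paquet, J. Novak, *Monotone Hurwitz numbers in genus zero*, Canad. J. Math. 65 (2013); arXiv:1204.2618.

[GGN2] I. P. Goulden, M. Guay-Paquet, J. Novak, *Polynomiality of monotone Hurwitz numbers in higher genera*, Adv. Math. 238 (2013); arXiv:1210.3415.

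[GGR] M. Gisonni, T. Grava, G. Ruzza, *Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals*, Ann. Henri Poincaré 21 (2020).

[Go] I. J. Good, *Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes*, Proc. Cambridge Philos. Soc. 56 (1960).

[W] D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).
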